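\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{result}[definition]{Result}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Contractible hyperbolic fibres and the Serre problem]{Contractible hyperbolic Stein manifolds and a counterexample to the Serre problem}
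\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 12$ we construct a complete Kobayashi hyperbolic Stein manifold that is diffeomorphic to $\R^{2n}$ and is the fibre of a non-Stein holomorphic bundle over $\C^*$. Its bounded holomorphic functions separate points and give local coordinates. We also construct such a bundle whose fibre is a simply connected complete hyperbolic Stein surface. Thus Siu's solution of the Serre problem for bounded domains with zero first Betti number does not extend to hyperbolic Stein manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

We say that a Stein manifold $F$ has the \emph{Serre property} if every holomorphic fibre bundle with fibre $F$ and Stein base has a Stein total space. Serre \cite{Serre} asked in 1953 whether this always holds. It holds for open Riemann surfaces, by Mok \cite{Mok}, and for hyperconvex manifolds, by Stehl\'e \cite{Stehle}. The first counterexample, with fibre $\C^2$, is due to Skoda \cite{Skoda}. Demailly \cite{Dem78} gave one in which the base is a disc or a plane.

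When the fibre is Kobayashi hyperbolic, the transition functions are locally constant \cite{Roy74}, and the situation is more rigid. Here Siu \cite{Siu} proved the following theorem:
\emph{every bounded Stein domain in $\C^n$ with zero first Betti number has the Serre property.}
Coeur\'e and Loeb \cite{CL} showed that the hypothesis on the Betti number cannot be dropped. Their fibre is a bounded Reinhardt domain with the homotopy type of a $2$-torus, and the monodromy acts on its first homology by a hyperbolic matrix. The later examples with bounded fibres in \cite{PZ,OZ,Zaf08} use the same mechanism. These results leave the intrinsic form of Siu's theorem undecided:

\smallskip
\noindent{\em Does every simply connected, or at least every contractible, Kobayashi hyperbolic Stein manifold have the Serre property?}
\smallskip

We have not found an answer in the literature. A related question asks when the quotient of a simply connected hyperbolic Stein manifold by a proper action of $\Z$ is Stein. Miebach and Oeljeklaus \cite{MO} proved that it is Stein for a simply connected bounded domain of holomorphy in $\C^2$, provided that the action comes from a proper action of $\R$.

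In this paper we answer the displayed question in the negative. For simply connected fibres this happens already in dimension two, which is the lowest possible dimension by Mok's theorem.

\begin{theorem}\label{thm-surface}
There is a simply connected, complete hyperbolic Stein surface $F$ with the following property. Over every connected Stein manifold $B$ with $H^1(B,\Z)\neq0$, for instance over $\C^*$, there is a holomorphic fibre bundle with fibre $F$ whose total space is not Stein.
\end{theorem}

\begin{remark}
We start from a Reinhardt domain $\Omega$ of the type used in \cite{CL}. Its quotient by the monodromy has a pseudoconcave end, which is that of a cusp singularity (compare \cite{Zaf01}), and a pseudoconvex end. Only the first end is needed to make the bundle non-Stein. We kill the topology of $\Omega$ equivariantly by attaching cells at the second end. The attachment is a version of Eliashberg's construction of Stein handlebodies \cite{Eli,CE}. We need it for non-compact boundaries, with control of an infinite covering and of the Kobayashi distance, so we give a complete proof.
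\end{remark}

In higher dimensions all the topology can be removed, and the fibre can be given many bounded holomorphic functions.

\begin{theorem}\label{thm-main}
For every $n\geq12$ there is a Stein manifold $F$ of dimension $n$ such that:
\begin{itemize}
\item[(i)] $F$ is diffeomorphic to $\R^{2n}$;
\item[(ii)] $F$ is complete hyperbolic;
\item[(iii)] the bounded holomorphic functions on $F$ separate points and give local coordinates at every point;
\item[(iv)] over every connected Stein manifold $B$ with $H^1(B,\Z)\neq0$ there is a holomorphic fibre bundle with fibre $F$ whose total space is not Stein.
\end{itemize}
\end{theorem}

Some condition on $B$ is needed, because a bundle with hyperbolic fibre over a simply connected base is trivial \cite{Roy74}.

\begin{corollary}\label{cor-main}
The manifolds $F$ of Theorems~\ref{thm-surface} and~\ref{thm-main} are not biholomorphic to bounded domains in Euclidean space. Each of them carries a free and proper holomorphic action of $\Z$ whose quotient is not Stein.
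\end{corollary}

The paper is arranged as follows. Section~\ref{sec-prelims} lists the known results that we use. Section~\ref{sec-Omega} introduces $\Omega$ and the obstruction to Steinness. Section~\ref{sec-cap} contains the cell attachment. In Section~\ref{sec-special} we apply it to build three manifolds $P_1,P_2,P_3$. The proofs of the theorems are completed in Section~\ref{sec-proof}.

\section{Technical Preliminaries}\label{sec-prelims}

\subsection{Plurisubharmonic functions}
We abbreviate plurisubharmonic to psh, and write $\Delta$ for the unit disc.

\begin{result}[Richberg \cite{Ric}, Grauert \cite{Gra}]\label{res-Grauert}
A continuous strictly psh function on a complex manifold is a uniform limit of smooth strictly psh functions. A complex manifold with a continuous strictly psh exhaustion function is Stein.
\end{result}

In particular, a set $\{\psi<0\}$ in a Stein manifold is Stein if $\psi$ is continuous and psh. We also use freely that smooth maps of real analytic manifolds can be approximated by real analytic maps in the fine $C^2$ topology \cite{Gra}.

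\begin{definition}
A continuous volume form $dV$ on a complex manifold is \emph{semipositive} if, in holomorphic charts, it equals $e^{-\vartheta}$ times Lebesgue measure with $\vartheta$ psh.
\end{definition}

\begin{result}[H\"ormander, Demailly \cite{Dem82}]\label{res-L2}
Let $X$ be a Stein manifold with a K\"ahler form $\omega$ and a semipositive volume form $dV$. Let $\psi$ be locally the sum of a psh function and a smooth function, with $\ddb\psi\geq\omega$. If $\alpha$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\alpha|_\omega^2e^{-\psi}dV<\infty$, then $\alpha=\bar\partial u$ for a function $u$ with $\int|u|^2e^{-\psi}dV<\infty$.
\end{result}

We record a standard consequence.

\begin{lemma}\label{lem-jets}
Let $X$ be a Stein manifold with a semipositive volume form $dV$ and a bounded smooth strictly psh function $\rho$. Then a holomorphic function in $L^2(X,dV)$ can have arbitrary $1$-jets at two given points.
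\end{lemma}

\begin{proof}
Let $f$ be smooth, compactly supported, and holomorphic near the two points with the given jets. Let $z',z''$ be charts centred at these points. Let $\chi',\chi''$ be cut-off functions supported in the charts and equal to $1$ near the centres. Put
\[
\psi=c\rho+(2\dim X+2)\bigl(\chi'\log|z'|+\chi''\log|z''|\bigr).
\]
For large $c$ we have $\ddb\psi\geq\ddb\rho$. Solve $\bar\partial u=\bar\partial f$ by Result~\ref{res-L2}. The function $u$ is holomorphic near the two points, and the poles of $\psi$ force it to vanish there to second order. Since $\psi$ is bounded above, $u\in L^2(X,dV)$. Hence $f-u$ is the required function.
\end{proof}

\subsection{The Kobayashi distance}
We write $d_X$ for the Kobayashi pseudodistance of $X$. It is the integrated form of the Kobayashi--Royden pseudometric \cite{Roy71}. The manifold $X$ is \emph{hyperbolic} if $d_X$ is a distance, and in that case $d_X$ induces the topology of $X$. It is \emph{complete hyperbolic} if this distance is complete. Complete hyperbolicity passes to products, and in both directions along unramified coverings \cite{Kob}. A convex domain that contains no complex line is complete hyperbolic \cite{Bar}.

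\begin{result}[Sibony \cite{Sib}]\label{res-Sibony}
A complex manifold with a bounded smooth strictly psh function is hyperbolic.
\end{result}

The next result follows from Royden's localization lemma; see also \cite[Chapter~3]{Kob}.

\begin{result}[Royden \cite{Roy71}]\label{res-Royden}
Let $V$ be open in a hyperbolic manifold $X$, and let $(p_i)$ be a $d_X$-Cauchy sequence with $\inf_i d_X(p_i,X\setminus V)>0$. Then a tail of the sequence lies in one component of $V$ and is Cauchy for the Kobayashi distance of that component.
\end{result}

\begin{lemma}\label{lem-Hartogs}
Let $Y$ be complete hyperbolic and let $\psi\geq0$ be a smooth strictly psh function on $Y$. Then the following two domains are complete hyperbolic:
\[
\{(q,t)\in Y\times\C:|t|e^{\psi(q)}<1\},\qquad \{(q,w)\in Y\times\C:\re w>\psi(q)\}.
\]
\end{lemma}

\begin{proof}
Both lie in the product of $Y$ with a disc or a half-plane, so they are hyperbolic. The projections of a Cauchy sequence converge to a point $q\in Y$. The Levi polynomial of $\psi$ gives a holomorphic function $h$ on a neighbourhood $V$ of $q$ such that $\re h\leq\psi$, with equality at $q$. By Result~\ref{res-Royden}, a tail of the sequence is Cauchy in the part of the domain over $V$. There $te^h$ takes values in $\Delta$ in the first case, and $w-h$ takes values in the right half-plane in the second. Both targets are complete hyperbolic. So the sequence converges to a point of the domain over $q$.
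\end{proof}

\subsection{Contractible manifolds}

\begin{result}[Stallings \cite{Sta}]\label{res-Stallings}
If $X$ is a contractible smooth manifold without boundary, of real dimension at least three, then $X\times\R^2$ is diffeomorphic to a Euclidean space.
\end{result}

\section{The Reinhardt domain $\Omega$: annuli and admissible manifolds}\label{sec-Omega}

On $(\C^*)^2$ put
\[
x_j=-\log|z_j|,\qquad u_\pm=x_1\pm x_2/\sqrt3,\qquad N=u_+u_-=x_1^2-x_2^2/3 .
\]
Define
\[
\Omega=\{u_+>0,\ N>1\},\qquad \Omega^*=\{z\in\Omega:N\geq4\},\qquad g(z_1,z_2)=(z_1^2z_2,\ z_1^3z_2^2).
\]
The universal covering $\ex:\C^2\to(\C^*)^2$ given by
\[
\ex(\omega_+,\omega_-)=\bigl(e^{-(\omega_++\omega_-)/2},\ e^{-\sqrt3(\omega_+-\omega_-)/2}\bigr)
\]
satisfies, with $\lambda=2+\sqrt3$,
\begin{equation}\label{eq-ex}
u_\pm\circ\ex=\re\omega_\pm,\qquad g\circ\ex(\omega_+,\omega_-)=\ex(\lambda\omega_+,\lambda^{-1}\omega_-).
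\end{equation}
Hence $g$ preserves $N$ and generates a free and proper action of $\Z$ on $\Omega$. We put $P_0=\Omega/\Z$. The exponent matrix of $g$ has determinant one. So $g$ preserves the form $\eta=d\log z_1\wedge d\log z_2$, and also Lebesgue measure in the coordinates $(\log z_1,\log z_2)$, which we denote by $dV_0$.

The following argument is that of Coeur\'e and Loeb \cite{CL}. The dependence on the modulus of the annuli is studied in \cite{Zaf08}.

\begin{proposition}\label{prop-annuli}
Let $F$ be a complex manifold with an automorphism, also denoted by $g$. Suppose that there is a proper $g$-equivariant map $J:\Omega^*\to F$ which extends holomorphically to a neighbourhood of $\Omega^*$. Then over every connected complex manifold $B$ with $H^1(B,\Z)\neq0$ there is a holomorphic bundle with fibre $F$ whose total space is not Stein.
\end{proposition}

\begin{proof}
Choose a connected infinite cyclic covering $\wt B\to B$, with deck generator $T$. A real analytic loop in $B$ whose lift realizes $T$ gives, for some $s_0>0$, a holomorphic map
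\[
\beta:\{|\im s|<s_0\}\to\wt B,\qquad \beta(s+1)=T\beta(s).
\]
Choose an integer $d$ such that $\mu:=d\log\lambda>\pi/(2s_0)$. Let
\[
E=(\wt B\times F)/\langle(T,g^d)\rangle ,
\]
which is a holomorphic bundle over $B$ with fibre $F$.

For $A>2$ define $s_A\in(0,\pi/(2\mu))$ by $A\cos(\mu s_A)=2$. For $|\im s|\leq s_A$ put $z_A(s)=\ex(Ae^{\mu s},Ae^{-\mu s})$. Then $u_+(z_A(s))>0$ and $N(z_A(s))=A^2\cos^2(\mu\im s)\geq4$. By \eqref{eq-ex}, the holomorphic map
\[
f_A(s)=\bigl[\beta(s),J(z_A(s))\bigr]\in E
\]
has period $1$. It is therefore defined on a closed annulus.

If $|\im s|=s_A$ and $0\leq\re s\leq1$, then $z_A(s)$ lies in the compact set $\{N=4,\ 2\leq u_+\leq2e^\mu\}$. Also $\beta(s)$ lies in a compact set independent of $A$. So the boundaries of all these annuli lie in one compact subset of $E$. By the maximum principle, every continuous psh function on $E$ is bounded above on the points $f_A(0)$.

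These points lie in one fibre of $E$. They leave every compact set as $A\to\infty$, because $N(z_A(0))=A^2$ and $J$ is proper. Hence $E$ has no continuous psh exhaustion function.
\end{proof}

The next definition collects the properties that our constructions will preserve.

\begin{definition}\label{def-adm}
Let $P$ be a connected complex manifold of dimension $n\geq2$, with a connected infinite cyclic covering $\wt P\to P$ and a deck generator $g$. We call $P$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(a)] $\wt P$ is Stein.
\item[(b)] $P$ is complete hyperbolic and has a bounded smooth strictly psh function.
\item[(c)] $P$ has a semipositive volume form $d V$.
\item[(d)] There are a ball $\B_0\subset\C^{n-2}$ centred at $0$ and an open holomorphic embedding
\[
J:\{z\in\Omega:N>3\}\times\B_0\to\wt P,\qquad J(gz,w)=gJ(z,w).
\]
The restriction of $J$ to $\Omega^*\times\{0\}$ is proper, and $J^*dV$ is the product of $dV_0$ and Lebesgue measure.
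\end{itemize}
\end{definition}

\begin{proposition}\label{prop-P0}
The surface $P_0$, with the covering $\Omega\to P_0$, is admissible.
\end{proposition}

\begin{proof}
The domain $\Omega$ is a logarithmically convex Reinhardt domain in $(\C^*)^2$, so it is Stein. Its universal covering is convex and contains no complex line, so $P_0$ is complete hyperbolic. The function $1/N$ is invariant and bounded. It is a strictly convex function of $(u_+,u_-)$, hence strictly psh. Take $dV=dV_0$, and let $J$ be the inclusion.
\end{proof}

\section{Attaching a cell at a cap}\label{sec-cap}

Fix integers $k\geq2$ and $m\geq0$. For $\xi,\xi'\in\C^k$ write $\xi\cdot\xi'=\sum\xi_i\xi'_i$. Let
\[
Q=\{\zeta\in\C^k:\zeta\cdot\zeta=1\},\qquad S=Q\cap\R^k .
\]
We identify the sphere $S$ with $S\times\{0\}\subset Q\times\C^m$. Every point $q=(\zeta,v)$ of $Q\times\C^m$ can be written uniquely as
\[
q=\bigl(\sqrt{1+|y|^2}\,x+iy,\ v\bigr),\qquad x\in S,\quad y\in\R^k,\quad x\cdot y=0.
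\]
By \emph{scaling} we mean replacing $(y,v)$ by $(sy,sv)$, where $0\leq s\leq1$. Since $|\zeta|^2=1+2|y|^2$, the function
\[
\Phi_0(q)=\max\{\log|\zeta|^2,\ |v|^2\}
\]
is an exhaustion that vanishes exactly on $S$ and does not increase under scaling. For $t\in\C^*$ we write $\tau=-\log|t|$.

\begin{definition}\label{def-cap}
A \emph{cap of index $k$} in a complex manifold $M$ is an open set $C\subset M$ with a holomorphic identification
\[
C=\{(q,t)\in U\times\C^*:\Phi(q)<\tau<\delta\}.
\]
Here $U$ is a neighbourhood of $S$ in $Q\times\C^m$ and $\delta>0$. The function $\Phi:U\to[0,\infty)$ is smooth, vanishes exactly on $S$, and has positive definite Hessian in the directions normal to $S$. We require that $\{\Phi\leq\delta\}$ be compact, and that $C\cap\{\tau\leq\delta'\}$ be closed in $M$ for every $\delta'<\delta$. A sphere $S\times\{t_0\}\subset C$ is called a \emph{core} of the cap.
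\end{definition}

\begin{theorem}\label{thm-cap}
Let $M$ be admissible and let $C\subset M$ be a cap of index $k$. Assume that the preimage of $C$ in $\wt M$ is a disjoint union of copies $C_j=g^jC_0$ of $C$, $j\in\Z$, which do not meet the image of $J$.

Then there is an admissible manifold $M'$ of the same dimension, homotopy equivalent to $M$ with a $k$-cell attached along a core of $C$. The covering $\wt M'$ is homotopy equivalent, equivariantly, to $\wt M$ with cells attached along the lifted cores. Every cap of $M$ disjoint from $C$ is also a cap of $M'$.
\end{theorem}

We divide the proof into five parts.

\bigskip
\noindent{\bf\em Part I. Construction of $M'$.}
\smallskip

\noindent By the condition on the Hessian, there are $c_0>0$ and an integer $L\geq1$ such that $U_0=\{\Phi_0\leq c_0\}$ lies in $U$, the function $\Phi$ does not increase under scaling on $U_0$, and
\[
\Phi_0\leq L\Phi,\qquad \Phi\leq L\Phi_0\qquad\text{on }U_0.
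\]
Decreasing $\delta$ gives again a cap. So we may assume that $\delta\leq c_0$ and $\{\Phi\leq\delta\}\subset U_0$. Put
\[
r=e^{-\delta/2},\qquad \A=\{t:\delta/2<\tau<\delta\},\qquad \ell=4L(\tau-\delta/2)=-4L\log(|t|/r).
\]
Fix constants
\[
\frac\delta2<\tau_1<\tau_2=\frac\delta2+\frac{\delta}{32L^2},\qquad \theta=e^{-\delta/(8L)}<\theta'<1 .
\]

For $0<a<r$, the map $b(t)=r(t-a)/(r^2-at)$ sends $\{|t|<r\}$ biholomorphically onto $\Delta$. We have
\[
b(t)+1=\frac{(r-a)(t+r)}{r^2-at}.
\]
So, as $a\to r$, the map $b$ tends to $-1$ uniformly outside any neighbourhood of $t=r$. Fix $a$ so close to $r$ that the closure of
\[
D=\{|t|<r:\re b(t)>-\theta'\}
\]
lies in $\{\tau<\tau_1\}$. Put $\A_0=\{t\in\A:\re b(t)<-\theta\}$. Then $\A=\A_0\cup D$, and $\A_0$ is an annulus containing $\{\tau_1\leq\tau<\delta\}$. The sets $b(D)$ and $b(\A_0\cap D)$ are convex. The first contains $0$ and the second does not.

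For $q\in Q\times\C^m$ and $t\in\A_0$ define
\[
\varrho(q,t)=\max\{\log|\zeta|^2+\log|b(t)|,\ |v|^2\}-\ell .
\]
We need two estimates. First, on $C\cap\{\tau>3\delta/4\}$ we have $\Phi_0\leq L\Phi<L\tau$, and hence
\begin{equation}\label{eq-deep}
\varrho\leq\Phi_0-\ell<L(2\delta-3\tau)<-L\delta/4 .
\end{equation}
Second, if $t\in\A_0$ and $\tau\leq\tau_2$, then both $\ell$ and $-\log|b|$ are at most $\delta/(8L)$. For such $t$ we therefore have
\begin{equation}\label{eq-shallow}
\varrho(q,t)<0\ \Longrightarrow\ \Phi_0(q)<\frac{\delta}{4L}\ \Longrightarrow\ q\in U_0\ \text{ and }\ \Phi(q)\leq\frac\delta4 .
\end{equation}

Now define
\begin{align*}
G&=\{(q,t)\in C:t\in\A_0,\ \varrho(q,t)<0\},\\
H&=\bigl\{(\xi,v,t)\in\C^k\times\C^m\times D:\xi\cdot\xi=b(t),\ \max\{\log|\xi|^2,|v|^2\}<\ell\bigr\}.
\end{align*}
The set $H$ is a complex manifold with global coordinates $(\xi,v)$. Choose a branch of $\sqrt b$ on $\A_0\cap D$. By \eqref{eq-shallow}, the condition $(q,t)\in C$ is automatic in $G$ over this set. So the formula
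\[
\xi=\sqrt{b(t)}\,\zeta
\]
identifies the parts of $G$ and $H$ over $\A_0\cap D$. Let $C'$ be the manifold obtained by this gluing. It maps holomorphically to $\A$ by $t$.

On $G$ the same formula defines $\xi$ up to sign. So $(\xi,v)$ are local coordinates everywhere on $C'$, and
\[
\varrho=\max\{\log|\xi|^2,|v|^2\}-\ell
\]
is a negative continuous psh function on $C'$. By \eqref{eq-deep}, the manifolds $C$ and $C'$ have the same part over $\{\tau>3\delta/4\}$. We glue along this part and set
\[
M'=\bigl(M\setminus(C\cap\{\tau\leq3\delta/4\})\bigr)\cup C' .
\]

Extend $\tau$ by the constant $\delta$ outside $C$ and $C'$. By the closedness condition in Definition~\ref{def-cap}, this gives continuous functions on $M$ and on $M'$. The open sets $\{\tau>3\delta/4\}$ and $\{\tau<\delta\}$ of $M'$ are Hausdorff, and hence so is $M'$. Note that $M'\cap\{\tau>\tau_1\}$ is an open subset of $M$.

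Carrying out the same replacement in every $C_j$ gives an infinite cyclic covering $\wt M'\to M'$. We denote the copies of $C'$ in it by $C'_j$. The set $\wt M\setminus\bigcup C_j$ is closed in both $\wt M$ and $\wt M'$, so $J$ is still proper on $\Omega^*\times\{0\}$. For the same reason, caps disjoint from $C$ remain caps.

We shall use the following two facts:
\begin{gather}
Z:=C'\cap\{\tau_1\leq\tau\leq\tau_2\}\ \text{ is relatively compact in }C,\label{eq-Z}\\
C'\cap\{\varrho\leq-c,\ \tau\leq\tau_2\}\ \text{ is compact for every }c>0.\label{eq-K}
\end{gather}
The first follows from \eqref{eq-shallow}. For the second, note that $\varrho\geq-\ell$, so $t$ stays in a compact subset of $\A$. Cover this subset by two compact sets, one in $D$ and one in $\A_0$. Over the first, our set is closed and bounded in $\C^k\times\C^m\times\C$. Over the second it is compact by \eqref{eq-shallow}.

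\bigskip
\noindent{\bf\em Part II. The homotopy type of $M'$.}
\smallskip

\noindent Scaling retracts $C$ onto $S\times\{0<\tau<\delta\}$, and it retracts $G$ onto $S\times\A_0$. So the inclusions of $C\cap\{\tau>3\delta/4\}$ into $C$ and into $G$ are homotopy equivalences. It follows that $M\cap\{\tau>3\delta/4\}$ includes by homotopy equivalences into $M$ and into
\[
M''=\bigl(M\cap\{\tau>3\delta/4\}\bigr)\cup G .
\]
We have $M'=M''\cup H$. The intersection $M''\cap H$ retracts onto $S\times(\A_0\cap D)$, and hence onto a core. It remains to show that $H$ is contractible.

Write $\xi=e^{i\alpha}(X+iY)$ with $X,Y\in\R^k$, $X\cdot Y=0$ and $|X|^2-|Y|^2=|b|$, where $b=\xi\cdot\xi$. For $0\leq s\leq1$ put
\[
\xi_s=e^{i\alpha}\Bigl(\sqrt{|b|+s^2|Y|^2}\,\frac{X}{|X|}+isY\Bigr),
\]
and put $\xi_s=0$ if $\xi=0$. This is independent of the choices. It satisfies
\[
\xi_s\cdot\xi_s=b,\qquad |\xi_s|\leq|\xi|,\qquad |\xi_s-s\xi|\leq\sqrt{|b|}.
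\]
The last inequality gives continuity at the points where $b=0$. Thus $(\xi,v)\mapsto(\xi_s,sv)$ retracts $H$ onto
\[
\{(\xi,0):\xi\in\C\cdot\R^k,\ \xi\cdot\xi\in b(D)\}.
\]
All points of this set do lie in $H$, since $|\xi|^2=|b|<1$ there. The set is star-shaped about $0$, because $b(D)$ is convex and contains $0$. Hence $H$ is contractible.

The same argument applies in each $C_j$. This proves the assertions on homotopy types.

\bigskip
\noindent{\bf\em Part III. A bounded strictly psh function and a volume form.}
\smallskip

\noindent The function $\kappa=\tau_2-\tau$ is pluriharmonic on $C'$. Let $\rho$ be a smooth strictly psh function on $M$ with $0\leq\rho\leq1$. The function $\rho_1=|\xi|^2+|v|^2$ is bounded and strictly psh on $C'$. Choose $c>\sup\rho_1$, and then $c'$ with $c'(\tau_2-\tau_1)>c+1$. Define
\[
\rho'=\begin{cases}
\rho&\text{on }\{\tau\geq\tau_2\},\\
\max\{\rho,\ \rho_1-c+c'\kappa\}&\text{on }Z,\\
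\rho_1-c+c'\kappa&\text{on }\{\tau\leq\tau_1\}.
\end{cases}
\]
The maximum equals its first entry near $\tau=\tau_2$ and its second entry near $\tau=\tau_1$. So $\rho'$ is bounded, continuous and strictly psh on $M'$. By Result~\ref{res-Grauert} we may replace it by a smooth function with the same properties.

Let $dV_1$ be Lebesgue measure in the coordinates $(\xi,v)$ on $C'$. By \eqref{eq-Z}, the ratio $dV/dV_1$ is bounded above and below by positive constants on $Z$. Choose new constants $c,c'$ such that
\[
e^{c}dV_1>2\,dV\qquad\text{and}\qquad 2e^{c-c'(\tau_2-\tau_1)}dV_1<dV\qquad\text{on }Z.
\]
On the same three regions as above, define $dV'$ to be $dV$, $\min\{dV,e^{c-c'\kappa}dV_1\}$ and $e^{c-c'\kappa}dV_1$, respectively. Its local weights are maxima of psh functions, so $dV'$ is semipositive. It equals $dV$ outside the cap. This proves (c) and (d) for $M'$.

\bigskip
\noindent{\bf\em Part IV. The covering $\wt M'$ is Stein.}
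\smallskip

\noindent Let $\Xi\geq1$ be a continuous psh exhaustion function on $\wt M$. By \eqref{eq-Z}, it is bounded on the copy $Z_j\subset C'_j$ of $Z$. Choose numbers $c_j$ with
\[
c_j(\tau_2-\tau_1)>|j|+\sup_{Z_j}\Xi .
\]
Define $\Xi'$ to be $\Xi$ on $\{\tau\geq\tau_2\}$, to be $\max\{\Xi,c_j\kappa\}$ on $Z_j$, and to be $c_j\kappa$ on $C'_j\cap\{\tau\leq\tau_1\}$. This is a positive continuous psh function on $\wt M'$.

By \eqref{eq-deep}, the psh function
\[
\sigma=\max\{0,\ \log(L\delta/4)-\log(-\varrho)\}
\]
vanishes on $C'\cap\{\tau>3\delta/4\}$. We extend it by zero to $M'$ and lift it to $\wt M'$.

We claim that $\Xi'+\sigma$ is an exhaustion. On a sublevel set of this function, $\varrho$ is bounded above by a negative constant in all the caps. The part of the sublevel set in $\{\tau\geq\tau_1\}$ is therefore a closed subset of $\wt M$. It is compact, because $\Xi\leq\Xi'$ there. The part in $\{\tau\leq\tau_1\}$ meets only finitely many $C'_j$, because $\Xi'>|j|$ on $C'_j\cap\{\tau\leq\tau_1\}$. It is compact by \eqref{eq-K}. This proves the claim.

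Adding the lift of $\rho'$ gives a continuous strictly psh exhaustion function. By Result~\ref{res-Grauert}, $\wt M'$ is Stein.

\bigskip
\noindent{\bf\em Part V. The manifold $M'$ is complete hyperbolic.}
\smallskip

\noindent By Part III and Result~\ref{res-Sibony}, $M'$ is hyperbolic. We first show that
\[
\hat\tau=\min\{\tau,7\delta/8\}
\]
is Lipschitz for $d_{M'}$, using the cut-off argument of Sibony \cite{Sib}.

The function $u=(\delta-\tau)^2$ is bounded and psh on $M'$. On $C'$ it satisfies $\ddb u\geq\frac12\,i\,dt\wedge d\bar t$. Fix $0<R<e^{-7\delta/8}-e^{-\delta}$. Fix also a smooth function $\chi:(0,\infty)\to(0,1]$ with $\chi(s)=s$ for $s\leq1/2$ and $\chi(s)=1$ for $s\geq1$. For $p\in C'$ with $\tau(p)\leq7\delta/8$ put
\[
W=\log\chi\bigl(|t-t(p)|^2/R^2\bigr)+cu ,
\]
where the first term is taken to be zero outside $C'$. This function is psh on $M'$ for a constant $c$ independent of $p$.

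Let $f:\Delta\to M'$ be holomorphic with $f(0)=p$. Then $W(f(s))-\log|s|^2$ is subharmonic, and by the maximum principle it is at most $c\sup u$. Evaluating at $s=0$ gives
\[
|(t\circ f)'(0)|^2\leq R^2e^{c\sup u}.
\]
So on $\{\tau\leq7\delta/8\}$ the differential $dt$ is bounded by a constant times the Kobayashi--Royden metric. This proves that $\hat\tau$ is Lipschitz.

Next consider the holomorphic functions
\[
(\xi\cdot e)^2\,(t/r)^{4L}\quad(e\in\C^k,\ |e|=1),\qquad e^{2v\cdot\bar v_0-|v_0|^2}(t/r)^{4L}\quad(v_0\in\C^m).
\]
They are single-valued on $C'$, and the supremum of their moduli is $e^\varrho<1$. By the Schwarz--Pick lemma,
\begin{equation}\label{eq-bounded}
\sup\varrho<0\quad\text{on every $d_{C'}$-bounded subset of }C'.
\end{equation}

Let $(p_i)$ be a Cauchy sequence in $M'$. The numbers $\hat\tau(p_i)$ converge to some $\tau_\infty$. If $\tau_\infty<7\delta/8$, then a tail of the sequence has positive distance from $M'\setminus C'$. By Result~\ref{res-Royden} and \eqref{eq-bounded}, on this tail
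\begin{equation}\label{eq-tail}
\varrho(p_i)\leq-c<0 .
\end{equation}

If $\tau_\infty\leq\tau_1$, then a tail lies in a compact set by \eqref{eq-K} and \eqref{eq-tail}, so the sequence converges.

If $\tau_\infty>\tau_1$, then Result~\ref{res-Royden} shows that a tail is Cauchy in the open subset $M'\cap\{\tau>\tau_1\}$ of $M$. So it converges to a point $p\in M$. If $\tau_\infty>3\delta/4$, then $p\in M'$ by construction. Otherwise $\varrho(p)\leq-c$ by \eqref{eq-tail}, and again $p\in M'$.

Hence $M'$ is complete hyperbolic. This finishes the proof of Theorem~\ref{thm-cap}.\qed

\section{The special manifolds $P_1$, $P_2$ and $P_3$}\label{sec-special}

\subsection{The surface $P_1$}
Let $\mathcal R=\Z[g,g^{-1}]$.

\begin{proposition}\label{prop-P1}
There is an admissible surface $P_1$ with trivial canonical bundle such that $\wt P_1$ is simply connected and
\[
H_2(\wt P_1,\Z)\cong\mathcal R\oplus\mathcal R/(g-1),\qquad H_i(\wt P_1,\Z)=0\quad(i\geq3).
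\]
\end{proposition}

\begin{proof}
Take $k=2$ and $m=0$, and identify $Q$ with $\C^*$ by $z_2=\zeta_1+i\zeta_2$. Then $S=\{|z_2|=1\}$. Put $t=ez_1$, so that $\tau=x_1-1$. The domain $\Omega$ is given by
\[
\Phi(z_2)<\tau,\qquad\text{where}\quad \Phi(z_2)=\sqrt{1+x_2^2/3}-1 .
\]
Hence $C_0=\Omega\cap\{\tau<1/5\}$ is a cap of index two in $\Omega$.

On $C_0$ we have $u_+u_->1$ and $u_++u_-<12/5<\sqrt6=\lambda^{1/2}+\lambda^{-1/2}$. So $\lambda^{-1/2}<u_+<\lambda^{1/2}$ there. The translates of $C_0$ are therefore disjoint and locally finite, and $C_0$ projects to a cap in $P_0$. It misses $\{N>3\}$, since $N\leq x_1^2<3$ on $C_0$. Let $P_1$ be the admissible surface given by Theorem~\ref{thm-cap}. The piece $H$ is here an affine modification in the sense of \cite{KZ}.

On $H$ put $X=\xi_1+i\xi_2$ and $Y=\xi_1-i\xi_2$. Then $XY=b(t)$, and $X=\sqrt b\,z_2$ on the overlap with $G$. There
\[
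\eta=\frac{dt}{t}\wedge\frac{dX}{X}=\frac{dY\wedge dX}{t\,b'(t)} .
\]
So $\eta$ extends to a nowhere vanishing holomorphic $2$-form on $P_1$.

The domain $\Omega$ retracts onto a torus, with $H_1(\Omega,\Z)=\Z^2$. The core of $C_0$ has class $(0,1)$, and its image under $g$ has class $(1,2)$. These classes generate $\Z^2$, so $\wt P_1$ is simply connected. The cells attached to $\Omega$ form one free orbit. Thus there is no homology in degrees $i\geq3$, and there is an exact sequence of $\mathcal R$-modules
\[
0\to H_2(\Omega,\Z)\to H_2(\wt P_1,\Z)\to\mathcal R\to H_1(\Omega,\Z)\to0 .
\]
We have $H_2(\Omega,\Z)\cong\mathcal R/(g-1)$. The kernel of $\mathcal R\to H_1(\Omega,\Z)$ is the ideal generated by the characteristic polynomial $g^2-4g+1$. This ideal is a free module of rank one, and the formula for $H_2$ follows.
\end{proof}

\subsection{Cells of higher dimension}
To attach further cells we create caps by adding variables.

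\begin{proposition}\label{prop-cells}
Let $P$ be admissible and let $k\in\{3,4\}$. Let $f_1,\dots,f_l:S\to P$ be continuous maps of the $(k-1)$-sphere such that each $f_\nu^*TP$ is trivial. Then there is an admissible manifold $P'$ of dimension $\dim P+k+1$ which is homotopy equivalent, compatibly with the coverings, to $P$ with $k$-cells attached along $f_1,\dots,f_l$.
\end{proposition}

\begin{proof}
We may assume that the maps $f_\nu$ and the bounded strictly psh function $\rho\geq0$ on $P$ are real analytic. Let $y_\nu:S\to\R^k$ be the real analytic tangent vector field determined by
\[
2\nu\,y_\nu\cdot dx=f_\nu^*(\im\partial\rho).
\]
Define
\[
\iota_\nu(x)=\bigl(f_\nu(x),\ \nu x+iy_\nu(x)\bigr)\in P\times\C^k .
\]
These are embeddings with disjoint images. Choose a ball $\B\subset\C^k$ centred at $0$ such that $Y=P\times\B$ contains all the images. Put $\varphi(p,w)=\rho(p)+|w|^2$ on $Y$, and
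\[
M=\{(q,t_0)\in Y\times\C:|t_0|e^{\varphi(q)}<1\}.
\]

The manifold $M$ retracts onto $P$, and it is admissible. Indeed, (a) is clear. Property (b) follows from Lemma~\ref{lem-Hartogs} and the function $\varphi+|t_0|^2$. For (c), multiply $dV$ by Lebesgue measure. For (d), multiply $J$ by the inclusion of a small ball in the variables $(w,t_0)$; this is possible because $\varphi$ is bounded.

Fix $\nu$ and write $\iota=\iota_\nu$. We construct a cap of $M$ over a neighbourhood of $\iota(S)$. Since $x\cdot y_\nu=0$, we have
\[
\iota^*\im(\bar w\cdot dw)=\nu(x\cdot dy_\nu-y_\nu\cdot dx)=-2\nu\,y_\nu\cdot dx .
\]
Hence $\iota^*\im\partial\varphi=0$, that is,
\begin{equation}\label{eq-isotropic}
\iota^*\partial\varphi=\tfrac12\,d(\varphi\circ\iota).
\end{equation}
Differentiating shows that $\iota(S)$ is isotropic for $\ddb\varphi$. In particular it is totally real.

Let $\mathcal N$ be the orthogonal complement of $TS\oplus iTS$ in $\iota^*TY$ for the Levi form $\mathcal L$ of $\varphi$. This complex bundle has rank $m=\dim P+1$, and it is trivial. For $k=3$ this holds because its first Chern class vanishes. For $k=4$ it holds because all complex vector bundles on $S^3$ are trivial.

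Choose a real analytic frame of $\mathcal N$. Together with the exponential map of $\ddb\varphi$, it gives a real analytic map from a neighbourhood of $S$ in $S\times\R^m$ to $Y$. The complexification of this map identifies a neighbourhood $U$ of $S$ in $Q\times\C^m$ with a neighbourhood of $\iota(S)$ in $Y$. Along $S$, the $v$-directions correspond to $\mathcal N$.

Shrink $U$ so that the restrictions to $S$ of $\varphi$, $\partial\varphi/\partial v_i$ and $\partial^2\varphi/\partial v_i\partial v_j$ extend to holomorphic functions $a(\zeta)$, $a_i(\zeta)$ and $a_{ij}(\zeta)$. Put
\[
h=a+2\sum_i a_iv_i+\sum_{i,j}a_{ij}v_iv_j,\qquad \Phi=\varphi-\re h .
\]
Taylor's formula gives $\Phi(x,v)=\mathcal L(v,v)+O(|v|^3)$ for $x\in S$. By \eqref{eq-isotropic}, the form $\partial\Phi$ vanishes on $TS$, hence on $TS\oplus iTS$. So $\Phi$ and $d\Phi$ vanish along $S$.

Let $\mathcal H$ be the symmetric real bilinear form of the quadratic Taylor term of $\Phi$ at a point of $S$. Its kernel contains $TS$, and
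\[
\mathcal H(X,X')+\mathcal H(iX,iX')=2\re\mathcal L(X,X').
\]
For $e\in TS$ and $v\in\mathcal N$ we obtain
\[
\mathcal H(ie,ie)=2\mathcal L(e,e),\qquad \mathcal H(ie,v)=0,\qquad \mathcal H(v,v)=\mathcal L(v,v).
\]
Thus $\mathcal H$ is positive definite in the directions normal to $S$. After shrinking $U$, we have $\Phi>0$ off $S$.

In the coordinate $t=t_0e^{h}$, the part of $M\setminus\{t_0=0\}$ over $U$ is $\{\Phi<\tau\}$. For small $\delta$ the set $\{\Phi\leq\delta\}$ is compact. Then $\{\Phi<\tau<\delta\}$ is a cap of index $k$ in $M$, and its core is homotopic to $f_\nu$.

Since $k\geq3$, the fundamental group of this cap is generated by a circle in the variable $t$. That circle is contractible in $M$, so the cap lifts to $\wt M$. On the cap, $|t_0|$ is bounded away from zero. So its lifts miss the image of $J$ if the ball in (d) is small.

The caps for different $\nu$ can be chosen disjoint. We obtain $P'$ by applying Theorem~\ref{thm-cap} to them one after another.
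\end{proof}

\begin{proposition}\label{prop-P3}
There is an admissible manifold $P_3$ of dimension $11$ such that $\wt P_3$ is contractible.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop-P1} and the Hurewicz theorem,
\[
\pi_2(P_1)\cong\mathcal R\oplus\mathcal R/(g-1).
\]
Let $f_1,f_2:S^2\to P_1$ represent generators of the two summands. The bundles $f_\nu^*TP_1$ are trivial, because $c_1(P_1)=0$. Proposition~\ref{prop-cells} with $k=3$ gives an admissible manifold $P_2$ of dimension $6$.

The covering $\wt P_2$ is $2$-connected and has no homology above degree three. Moreover,
\[
\pi_3(P_2)\cong H_3(\wt P_2,\Z)\cong\ker\bigl(\mathcal R^2\to\mathcal R\oplus\mathcal R/(g-1)\bigr)=0\oplus(g-1)\mathcal R\cong\mathcal R .
\]
Let $f:S^3\to P_2$ represent a generator. The bundle $f^*TP_2$ is trivial, as are all complex vector bundles on $S^3$. Proposition~\ref{prop-cells} with $k=4$ gives an admissible manifold $P_3$ of dimension $11$. Its covering $\wt P_3$ is simply connected and acyclic, hence contractible.
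\end{proof}

\section{Proofs of Theorems~\ref{thm-surface} and~\ref{thm-main}}\label{sec-proof}

\begin{proof}[Proof of Theorem~\ref{thm-surface}]
Take $F=\wt P_1$. By Proposition~\ref{prop-P1} it is simply connected, Stein and complete hyperbolic. Property (d) of Definition~\ref{def-adm} allows us to apply Proposition~\ref{prop-annuli}, which gives the bundles.
\end{proof}

To obtain bounded holomorphic functions we add one more variable, using the Bergman kernel of $\wt P_3$ as a weight.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $X=\wt P_3$. Denote again by $\rho\geq0$ and $dV$ the $g$-invariant lifts to $X$ of the function in (b) and the volume form in (c). Let $\mathcal B$ be the Hilbert space of holomorphic functions in $L^2(X,dV)$, and let $(f_\nu)$ be an orthonormal basis of it. The function
\[
K(q)=\sum_\nu|f_\nu(q)|^2=\sup\{|f(q)|^2:f\in\mathcal B,\ \|f\|\leq1\}
\]
is real analytic and $g$-invariant. Hence $\psi=\rho+\frac12\log(1+K)$ is smooth, nonnegative, strictly psh and $g$-invariant. Put
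\[
F=\{(q,w)\in X\times\C:\re w>\psi(q)\},\qquad g(q,w)=(gq,w).
\]
This is a Stein manifold of dimension $12$. It is diffeomorphic to $X\times\R^2$, so (i) follows from Proposition~\ref{prop-P3} and Result~\ref{res-Stallings}. Part (ii) follows from Lemma~\ref{lem-Hartogs}.

The function $1/(w+1)$ is bounded on $F$. So is $f(q)e^{-w}$ for every $f\in\mathcal B$, because $|f|\leq\|f\|\sqrt K\leq\|f\|e^{\psi}$. By Lemma~\ref{lem-jets}, these functions separate points and give local coordinates. This proves (iii).

For (iv), we show that $K$ is bounded on $J(\Omega^*\times\{0\})$. By invariance, it suffices to consider the points $z\in\Omega^*$ with $1\leq u_+/u_-\leq\lambda^2$. At such a point $u_\pm\geq2/\lambda$. Changing $u_+$ and $u_-$ by at most a small $\varepsilon$ therefore keeps
\[
N\geq4(1-\varepsilon\lambda/2)^2>3 .
\]
So $z$ is the centre of an embedded polydisc in the coordinates $(\log z_1,\log z_2)$ which lies in $\{N>3\}$ and whose radius does not depend on $z$. By (d), on the product of this polydisc with $\B_0$ the form $J^*dV$ is Lebesgue measure. The mean value inequality gives
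\[
|f(J(z,0))|^2\leq c\|f\|^2\qquad(f\in\mathcal B),
\]
with $c$ independent of $z$. This is the required bound.

Choose a real number $w_0$ larger than the supremum of $\psi$ on $J(\Omega^*\times\{0\})$. The map $z\mapsto(J(z,0),w_0)$ from $\Omega^*$ to $F$ is proper and equivariant, and it extends holomorphically to a neighbourhood of $\Omega^*$. Proposition~\ref{prop-annuli} now gives (iv).

For $n>12$, take $F\times\Delta^{n-12}$, with $g$ acting trivially on the polydisc.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
Each $F$ is Stein and simply connected, and it fails the Serre property. By Siu's theorem it is not biholomorphic to a bounded domain.

In each case $g$ generates a free and proper action of $\Z$ on $F$. The non-Stein manifold $E$ of Proposition~\ref{prop-annuli}, for $B=\C^*$, is an unramified covering of $\C^*\times(F/\Z)$. Unramified coverings of Stein manifolds are Stein \cite{Stein}. Hence $F/\Z$ is not Stein.
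\end{proof}

\begin{remark}
The dimension $12$ comes from the variables added in Proposition~\ref{prop-cells}, and we do not claim that it is the least possible. We do not know whether every contractible hyperbolic Stein surface has the Serre property.
\end{remark}

\end{document}
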